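\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\filt}{\mathsf{filt}}
\newcommand{\addfilt}{\overline{\mathsf{filt}}}
\newcommand{\AddFilt}{\overline{\mathsf{Filt}}}
\newcommand{\Gp}{\mbox{\upshape\sffamily -Gproj}}
\newcommand{\GP}{\mbox{\upshape\sffamily -GProj}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\lra}{\longrightarrow}

\title{Gorenstein projective bimodules via two commuting Nakayama functors}
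\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite dimensional algebras over a field, one of them
Gorenstein. Hu, Luo, Xiong and Zhou proved that the monomorphism category
$\Mon(B,A\Gp)$ is the category of all Gorenstein projective
$A\otimes B$-modules exactly when $B$ is CM-free. We give a short proof, which
treats both Gorenstein hypotheses at once. It rests on the fact that the
Nakayama functor of $A\otimes B$ is the composite, in either order, of those
of $A$ and $B$. We also prove their descriptions by filtration categories.
For infinitely generated modules, finite filtrations turn out to suffice, so
the small object argument is not needed.
\end{abstract}

\section{Introduction}

Gorenstein projective modules go back to the modules of G-dimension zero of
Auslander and Bridger \cite{AB}, and were defined over all rings by Enochs and
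Jenda \cite{EJ95}. For finite dimensional algebras $A$ and $B$ over a field
$k$, one would like to determine these modules over $\Lambda=A\otimes_kB$ from
information about the two factors. Hu, Luo, Xiong and Zhou \cite{HLXZ} did so
in two ways. The purpose of this paper is to give simpler proofs of their
theorems, above all of Theorem A.

\medskip

-{\bf via monomorphism category}. Luo and Zhang described $\Lambda\Gp$ by
monic representations when $B$ is given by an acyclic quiver, first without
relations \cite{LZ13} and then with monomial relations \cite{LZ17}. For
general $B$, the category $\Mon(B,A\Gp)$ of \cite{HLXZ} consists of the
$\Lambda$-modules $X$ such that ${}_BX$ is projective and $V\otimes_BX$ is a
Gorenstein projective $A$-module for every finitely generated right $B$-module
$V$. An algebra is {\em CM-free} if its finitely generated Gorenstein
projective modules are all projective.

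\medskip

{\bf\noindent Theorem A} (Theorem \ref{thmA}; \cite[Theorem A]{HLXZ})
{\it If at least one of $A$ and $B$ is Gorenstein, then the equality
$\Lambda\Gp=\Mon(B,A\Gp)$ is equivalent to $B$ being CM-free.}

\medskip

In \cite{HLXZ}, the inclusion $\supseteq$ is obtained by constructing enough
injective objects in $\Mon(B,A\Gp)$. The inclusion $\subseteq$ has two separate
proofs, according to which algebra is Gorenstein.

Our proof uses the Nakayama functors $\nu_A$ and $\nu_B$, which satisfy
$\nu_A\nu_B\cong\nu_\Lambda\cong\nu_B\nu_A$. Every module has a standard
candidate for a complete resolution, and for $\supseteq$ we check this
candidate one functor at a time. For $\subseteq$, take a totally acyclic
complex $\cpx P$ over $\Lambda$. Either Gorenstein hypothesis makes
$\nu_A\cpx P$ and $\nu_B\cpx P$ exact. If $B$ is CM-free, then $\cpx P$ and
$\nu_A\cpx P$ are contractible over $B$, and so $V\otimes_B\cpx P$ is totally
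acyclic over $A$. The homological tools are the comparison theorem for
resolutions and the long exact homology sequence. We need no closure property
of $\Mon(B,A\Gp)$ or of Gorenstein projective modules.

\medskip

-{\bf via filtration category}. For a class $\mathscr X$ of modules, let
$\filt(\mathscr X)$ be the class of modules having a finite filtration with
factors in $\mathscr X$, and $\addfilt(\mathscr X)$ the class of their direct
summands.

\medskip

{\bf\noindent Theorem B} (Theorem \ref{thmB}; \cite[Theorem B]{HLXZ})
{\it If $A$ and $B$ are both Gorenstein and $k$ is a splitting field for one
of them, then $\Lambda\Gp=\addfilt(A\Gp\otimes B\Gp)$.}

\medskip

{\bf\noindent Theorem C} (Theorem \ref{thmC}; \cite[Theorem C]{HLXZ})
{\it If $B$ is triangular and has $k$ as a splitting field, then
$\Lambda\Gp=\Mon(B,A\Gp)=\filt(A\Gp\otimes B\Gp)$ for every $A$.}

\medskip

For these two theorems we keep the ideas of \cite{HLXZ} and shorten the
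arguments. Our proof of Theorem B also applies to infinitely generated
modules, where it replaces the transfinite filtrations of
\cite[Theorem 5.7]{HLXZ} by finite ones.

\medskip

Section 2 fixes notation and proves two standard lemmas. Section 3 recalls
monomorphism categories. Theorem A is proved in Section 4, and the filtration
theorems in Section 5.

Apart from \cite{HLXZ}, the closest work is that of Shen and Kvamme. For
Gorenstein $B$, Shen \cite[Theorem 1.1]{Shen} showed that $X\in\Lambda\Gp$ if
and only if ${}_BX$ and ${}_A(\nu_BX)$ are Gorenstein projective. His proof
uses tilting theory. Kvamme \cite[Theorems 1.3 and 1.6]{Kv} showed that these
conditions are always sufficient, and are necessary when either algebra is
Gorenstein. He works in general functor categories and lifts Frobenius exact
subcategories, using his theory of relative Nakayama functors \cite{KvN}. The
use of $\nu_B$ in this problem and the statement of Proposition \ref{suff} are
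due to them. Our contribution to Theorem A is the direct proof of that
proposition, and the single contractibility argument for the other inclusion.

\section{Preliminaries}

\subsection{Convention}

Algebras are nonzero and finite dimensional over the field $k$. We write
$\otimes=\otimes_k$ and $\D=\Hom_k(-,k)$. Modules are left modules unless
stated otherwise, and are finitely generated except in Subsection 5.2. An
algebra $\Gamma$ is {\em Gorenstein} if the injective dimensions
$\id({}_\Gamma\Gamma)$ and $\id(\Gamma_\Gamma)$ are finite.

The {\em Nakayama functor} $\nu_\Gamma=\D\Gamma\otimes_\Gamma-$ is right exact,
and $\D(\nu_\Gamma X)\cong\Hom_\Gamma(X,\Gamma)$ by adjunction. Hence, for any
complex $\cpx C$ of $\Gamma$-modules,
\begin{equation}\label{dual}
\nu_\Gamma\cpx C\text{ is exact}\iff
\Hom_\Gamma(\cpx C,Q)\text{ is exact for all projective }Q.
\end{equation}

\subsection{Tensor products of algebras}

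Fix algebras $A$ and $B$, and put $\Lambda=A\otimes B$. A $\Lambda$-module $X$
is a vector space with commuting actions of $A$ and $B$. In particular,
$\nu_AX$ and $\nu_BX$ are again $\Lambda$-modules.

For a right $B$-module $V$, the $A$-module $V\otimes_B\Lambda\cong A\otimes V$
is free. So $V\otimes_B-$ takes projective $\Lambda$-modules to projective
$A$-modules. This includes restriction ($V=B$) and $\nu_B$ ($V=\D B$). The same
holds with $A$ and $B$ interchanged.

If $U$ is a right $A$-module, then $U\otimes_A(V\otimes_BX)$,
$(U\otimes V)\otimes_\Lambda X$ and $V\otimes_B(U\otimes_AX)$ are all the same
quotient of $U\otimes V\otimes X$. As $\D\Lambda\cong\D A\otimes\D B$, we obtain
natural isomorphisms
\begin{equation}\label{commute}
\nu_A(V\otimes_BX)\cong V\otimes_B\nu_AX,\qquad
\nu_A\nu_BX\cong\nu_\Lambda X\cong\nu_B\nu_AX.
\end{equation}

\subsection{Gorenstein projective modules}

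Let $\Gamma$ be an algebra and $\nu=\nu_\Gamma$. A complex $\cpx P$ of
projective $\Gamma$-modules is {\em totally acyclic} if $\cpx P$ and
$\nu\cpx P$ are exact. By \eqref{dual}, this is the usual notion. A module is
{\em Gorenstein projective} if it is isomorphic to $\cok(P^{-1}\to P^0)$ for
such a complex. The category $\Gamma\Gp$ of these modules contains the
projective modules and all cycles of totally acyclic complexes.

Given a module $X$, consider complexes
$$\cpx L:\ \cdots\lra P^{-1}\lra P^0\lra X\lra0,\qquad
\cpx R:\ 0\lra X\lra P^1\lra P^2\lra\cdots$$
with all $P^i$ projective. As usual, $\cpx L$ is a {\em projective resolution}
if it is exact. We call $\cpx R$ a {\em $\nu$-coresolution} if $\nu\cpx R$ is
exact; $\cpx R$ itself need not be exact. The {\em splice} of $\cpx L$ and
$\cpx R$ is the complex $\cpx P$ in which $P^0\to P^1$ is the composite
through $X$.

The next two lemmas are standard (compare \cite[Chapters 8--10]{EJ} and
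\cite[Lemma 2.4]{HLXZ}).

\begin{lem}\label{halves}
Let $X$ be a $\Gamma$-module.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] $X$ has a $\nu$-coresolution.
\item[$(2)$.] Let $\cpx L$ be any projective resolution and $\cpx R$ any
$\nu$-coresolution of $X$. Then $X$ is Gorenstein projective if and only if
$\nu\cpx L$ and $\cpx R$ are exact.
\end{itemize}
\end{lem}

\begin{proof}
(1). Take an injective resolution $0\to\nu X\to I^1\to I^2\to\cdots$. Put
$P^i=\Hom_\Gamma(\D\Gamma,I^i)$, and let $X\to P^1$ be adjoint to
$\nu X\to I^1$. This defines a complex $\cpx R$. Each $I^i$ is a summand of a
direct sum of copies of $\D\Gamma$, so $P^i$ is projective and the evaluation
$\nu P^i\to I^i$ is bijective. Thus $\nu\cpx R$ is isomorphic to the chosen
resolution.

(2). If $\nu\cpx L$ and $\cpx R$ are exact, then the splice is totally acyclic.
Conversely, let $X=\cok(T^{-1}\to T^0)$ with $\cpx T$ totally acyclic. Cutting
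$\cpx T$ at $X$ gives exact complexes $\cpx L_0$ and $\cpx R_0$. Since $\nu$ is
right exact, $\nu\cpx L_0$ and $\nu\cpx R_0$ are the two halves of
$\nu\cpx T$, and so are exact too. By the comparison theorem, $\cpx L$ is
homotopy equivalent to $\cpx L_0$, so $\nu\cpx L$ is exact. The dual argument
applies to $\cpx R$ and $\cpx R_0$. Indeed, by \eqref{dual} both become exact
under $\Hom_\Gamma(-,Q)$ for projective $Q$. So, degree by degree, $1_X$
extends to chain maps in both directions, and both composites are homotopic to
the identity. Hence $\cpx R$ is exact.
\end{proof}

\begin{lem}\label{gor}
Let $\Gamma$ be Gorenstein and let $\cpx P$ be a complex of projective
$\Gamma$-modules. Then $\cpx P$ is exact if and only if $\nu\cpx P$ is exact.
\end{lem}

\begin{proof}
Consider the class of right modules $U$ for which $U\otimes_\Gamma\cpx P$ is
exact. It is closed under direct sums and summands. By the long exact homology
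sequence, if it contains two terms of a short exact sequence, it contains the
third. The right module $\D\Gamma$ has a finite projective resolution, and
$\Gamma_\Gamma$ has a finite injective resolution. So the class contains
$\Gamma$ if and only if it contains $\D\Gamma$.
\end{proof}

\section{Monomorphism categories}

\begin{defn}[{\cite[Definitions 3.1 and 3.6]{HLXZ}}]
The category $\Mon(B,A\Gp)$ consists of the $\Lambda$-modules $X$ such that
$\Tor_i^\Lambda(A\otimes S,X)=0$ for all $i\ge1$ and all simple right
$B$-modules $S$, and $(A\otimes V)\otimes_\Lambda X\in A\Gp$ for all right
$B$-modules $V$.
\end{defn}

We have $(A\otimes V)\otimes_\Lambda-\cong V\otimes_B-$, and a projective
resolution over $\Lambda$ is also one over $B$. So the Tor groups above are
the groups $\Tor_i^B(S,X)$, and they all vanish exactly when ${}_BX$ is
projective (as noted in \cite[Lemma 3.2]{HLXZ}). Thus $X\in\Mon(B,A\Gp)$ if and
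only if
\begin{equation}\label{mon}
{}_BX\text{ is projective, and }V\otimes_BX\in A\Gp
\text{ for all right $B$-modules }V.
\end{equation}

\section{Gorenstein projective bimodules via monomorphism categories}

The first two statements hold for arbitrary $A$ and $B$.

\begin{prop}\label{suff}
Let $X$ be a $\Lambda$-module with ${}_BX\in B\Gp$ and
${}_A(\nu_BX)\in A\Gp$. Then $X\in\Lambda\Gp$. In particular,
$\Mon(B,A\Gp)\subseteq\Lambda\Gp$.
\end{prop}

\begin{proof}
Choose a projective resolution $\cpx L$ and a $\nu_\Lambda$-coresolution
$\cpx R$ of $X$ over $\Lambda$. Their terms $P^i$ are projective over $B$, and
the modules $\nu_BP^i$ are projective over $A$. We apply Lemma \ref{halves}(2)
to the Gorenstein projective modules ${}_BX$ and ${}_A(\nu_BX)$.

As $\cpx L$ is a projective resolution of ${}_BX$, the complex $\nu_B\cpx L$ is
exact. So it is a projective resolution of ${}_A(\nu_BX)$, and therefore
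$\nu_A\nu_B\cpx L\cong\nu_\Lambda\cpx L$ is exact.

As $\nu_A\nu_B\cpx R\cong\nu_\Lambda\cpx R$ is exact, $\nu_B\cpx R$ is a
$\nu_A$-coresolution of ${}_A(\nu_BX)$, and hence is exact. So $\cpx R$ is a
$\nu_B$-coresolution of ${}_BX$, and therefore $\cpx R$ is exact.

Now $X\in\Lambda\Gp$ by Lemma \ref{halves}(2). For the last assertion, take
$V=\D B$ in \eqref{mon}.
\end{proof}

\begin{lem}[{\cite[Lemma 4.4]{HLXZ}}]\label{nec}
The inclusion $\Lambda\Gp\subseteq\Mon(B,A\Gp)$ forces $B$ to be CM-free.
\end{lem}

\begin{proof}
Let $H\in B\Gp$. If $\cpx Q$ is totally acyclic over $B$, then
$A\otimes\cpx Q$ and
$\nu_\Lambda(A\otimes\cpx Q)\cong\D A\otimes\nu_B\cpx Q$ are exact. Hence
$A\otimes H\in\Lambda\Gp$. By \eqref{mon}, $A\otimes H$ is projective over $B$,
and so is its summand $H$.
\end{proof}

\begin{thm}\label{thmA}
Let at least one of $A$ and $B$ be Gorenstein. The equality
$\Lambda\Gp=\Mon(B,A\Gp)$ holds exactly when $B$ is CM-free.
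\end{thm}

\begin{proof}
By Proposition \ref{suff} and Lemma \ref{nec}, it remains to verify
\eqref{mon} when $B$ is CM-free and $X=\cok(P^{-1}\to P^0)$ for a totally
acyclic complex $\cpx P$ over $\Lambda$. Arrange four complexes in a square:
$$\begin{array}{ccc}
\cpx P&\quad&\nu_A\cpx P\\[6pt]
\nu_B\cpx P&&\nu_\Lambda\cpx P.
\end{array}$$
By \eqref{commute}, each row consists of a complex of projective $A$-modules
and its image under $\nu_A$. Likewise, each column consists of a complex of
projective $B$-modules and its image under $\nu_B$. The corners $\cpx P$ and
$\nu_\Lambda\cpx P$ are exact. Apply Lemma \ref{gor} to the rows if $A$ is
Gorenstein, and to the columns if $B$ is. In either case, all four complexes
are exact.

The columns now say that $\cpx P$ and $\nu_A\cpx P$ are totally acyclic over
$B$. Since $B$ is CM-free, their cycles are projective over $B$. So ${}_BX$ is
projective, and both complexes are contractible over $B$. Hence, for every
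right $B$-module $V$, the complexes
$$V\otimes_B\cpx P\qquad\text{and}\qquad
V\otimes_B\nu_A\cpx P\cong\nu_A(V\otimes_B\cpx P)$$
are exact. This means that $V\otimes_B\cpx P$ is totally acyclic over $A$.
Therefore $V\otimes_BX=\cok(V\otimes_BP^{-1}\to V\otimes_BP^0)$ belongs to
$A\Gp$.
\end{proof}

\begin{rem}
The exactness of the square is in substance \cite[Proposition 2.6(2)]{HLXZ};
see also \cite[Lemma 3.3]{Shen}. The projectivity of ${}_B(\nu_AX)$ is already
used in the proof of \cite[Theorem 4.6]{HLXZ}. The first paragraph of our
proof does not need CM-freeness. Its left column and bottom row give the
converse of Proposition \ref{suff} when $A$ or $B$ is Gorenstein. So it also
proves the criterion of Shen and Kvamme for finite dimensional algebras and
modules.
\end{rem}

\section{Gorenstein projective bimodules via filtration categories}

\subsection{Finitely generated Gorenstein projective modules}

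Let $A\Gp\otimes B\Gp$ be the class of modules $G\otimes H$ with $G\in A\Gp$
and $H\in B\Gp$, and put
$$\mathscr F=\filt(A\Gp\otimes B\Gp).$$
This class is closed under extensions and contains the free $\Lambda$-modules.

An {\em $n$-th syzygy} of $M$ is any module $K$ in an exact sequence
$0\to K\to P_{n-1}\to\cdots\to P_0\to M\to0$ with all $P_i$ projective; for
$n=0$ it is $M$. Minimality is not required. Let $\mathscr F_n$ be the class of
$\Lambda$-modules having some $n$-th syzygy in $\mathscr F$. By the horseshoe
lemma, $\mathscr F_n$ is closed under extensions.

If $T$ is a $B$-module with $\End_B(T)=k$, and $Z$ is a direct sum of copies
of $T$, then evaluation is an isomorphism
\begin{equation}\label{ev}
\Hom_B(T,Z)\otimes T\cong Z.
\end{equation}
Being natural in $Z$, it respects every action on $Z$ that commutes with that
of $B$.

We begin with a well-known criterion.

\begin{lem}\label{tor}
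Over a Gorenstein algebra $\Gamma$, a module $X$ is Gorenstein projective if
and only if $\Tor_i^\Gamma(\D\Gamma,X)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{halves}, the condition says that $\nu\cpx L$ is
exact. So it is necessary. If it holds, then $\nu\cpx P$ is exact for the
splice $\cpx P$ of $\cpx L$ and $\cpx R$, and $\cpx P$ is totally acyclic by
Lemma \ref{gor}.
\end{proof}

For a module $M$ over a Gorenstein algebra $\Gamma$, let $g(M)$ be the least
$m\ge0$ such that $\Tor_i^\Gamma(\D\Gamma,M)=0$ for all $i>m$. Then
$g(M)\le\id({}_\Gamma\Gamma)$, and $g(M)=0$ means that $M\in\Gamma\Gp$. Any
first syzygy $M'$ of $M$ has $g(M')=\max\{g(M)-1,0\}$. The next lemma is a
variant of \cite[Lemma 5.3]{HLXZ}, and uses the same exact sequence.

\begin{lem}\label{syz}
Let $A$ and $B$ be Gorenstein. If $g({}_AM)\le i$ and $g({}_BN)\le j$, then
$M\otimes N\in\mathscr F_{i+j}$.
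\end{lem}

\begin{proof}
We induct on $i+j$. If $i=j=0$, then $M\otimes N\in\mathscr F$. Otherwise, by
symmetry, let $i>0$. Choose exact sequences $0\to M'\to P\to M\to0$ and
$0\to N'\to Q\to N\to0$ with $P$ and $Q$ projective. The kernel $K$ of the
composite $P\otimes Q\to P\otimes N\to M\otimes N$ fits into an exact sequence
$$0\lra P\otimes N'\lra K\lra M'\otimes N\lra0.$$
The induction hypothesis for $(i-1,j)$ applies to both ends. Thus
$K\in\mathscr F_{i+j-1}$, and so $M\otimes N\in\mathscr F_{i+j}$.
\end{proof}

\begin{thm}\label{thmB}
If $A$ and $B$ are both Gorenstein and $k$ is a splitting field for one of
them, then $\Lambda\Gp=\addfilt(A\Gp\otimes B\Gp)$. Moreover, for each
$X\in\Lambda\Gp$ there is a projective module $Q$ with
$X\oplus Q\in\mathscr F$.
\end{thm}

\begin{proof}
Tensoring finite projective resolutions of $\D A$ and $\D B$, on either side,
shows that $\Lambda$ is Gorenstein. The K\"unneth formula gives
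$$\Tor_m^\Lambda(\D\Lambda,G\otimes H)\cong
\bigoplus_{i+j=m}\Tor_i^A(\D A,G)\otimes\Tor_j^B(\D B,H).$$
Vanishing of Tor passes to extensions and summands. So Lemma \ref{tor} yields
$\addfilt(A\Gp\otimes B\Gp)\subseteq\Lambda\Gp$.

For the converse, we may assume that $k$ is a splitting field for $B$, that
is, $\End_B(T)=k$ for all simple $T$. Put $n=\id({}_AA)+\id({}_BB)$. Any
$\Lambda$-module $Z$ has the finite filtration by the $\Lambda$-submodules
$(\rad B)^tZ$. Each factor is semisimple over $B$. Its finitely many isotypic
components are stable under $A$, and have the form $M\otimes T$ by \eqref{ev}.
Hence $Z\in\mathscr F_n$ by Lemma \ref{syz}.

A module $X\in\Lambda\Gp$ is an $n$-th syzygy of some $Z$, and we have just
seen that $Z$ also has an $n$-th syzygy $K\in\mathscr F$. By Schanuel's lemma,
$X\oplus Q\cong K\oplus Q'$ with $Q$ and $Q'$ projective. Adding a projective
module to both sides, we may take $Q'$ to be free. Then
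$X\oplus Q\in\mathscr F$.
\end{proof}

The algebra $B$ is {\em triangular} if there is no oriented cycle in its
Ext-quiver, which has an arrow $S\to T$ between simple modules when
$\Ext^1_B(S,T)\ne0$. The chain of ideals in the next proof performs in one
step the induction of \cite[Lemma 5.4]{HLXZ}; compare also
\cite[Theorem 4.1]{ZX}.

\begin{thm}\label{thmC}
If $B$ is triangular and has $k$ as a splitting field, then, for every $A$,
$$\Lambda\Gp=\Mon(B,A\Gp)=\filt(A\Gp\otimes B\Gp).$$
\end{thm}

\begin{proof}
If $P$ is an indecomposable projective $B$-module, every composition factor of
$\rad P$ is reached from $P/\rad P$ by a path of positive length in the
Ext-quiver. Hence $B$ has finite global dimension, and its indecomposable
projective modules $P_1,\dots,P_r$ can be numbered so that
$$\Hom_B(P_s,P_t)=0\ \text{ for }s<t,\qquad
\End_B(P_t)\cong\End_B(P_t/\rad P_t)=k.$$
In particular $B$ is Gorenstein. It is also CM-free, since a Gorenstein
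projective module is an $n$-th syzygy for every $n$. So Theorem \ref{thmA}
gives the first equality.

If $G\in A\Gp$ and ${}_BP$ is projective, then $G\otimes P$ satisfies
\eqref{mon}, because $V\otimes_B(G\otimes P)$ is a finite direct sum of copies
of $G$. Over any algebra, Gorenstein projective modules are closed under
extensions \cite[Proposition 5.1]{AR}. Thus $\mathscr F\subseteq\Lambda\Gp$.

Conversely, write ${}_BB=\bigoplus_sP_s^{m_s}$ and put
$I_t=\bigoplus_{s\le t}P_s^{m_s}$. Every endomorphism of ${}_BB$ preserves
$I_t$, so $I_t$ is a two-sided ideal. By \eqref{ev}, there is a bimodule
isomorphism $I_t/I_{t-1}\cong P_t\otimes V_t$, where $V_t$ is the right
$B$-module $\Hom_B(P_t,I_t/I_{t-1})$. Let $X\in\Mon(B,A\Gp)$. As $-\otimes_BX$
is exact, the $\Lambda$-submodules $I_tX$ filter $X$ with factors
$$(I_t/I_{t-1})\otimes_BX\cong(V_t\otimes_BX)\otimes P_t.$$
By \eqref{mon}, these lie in $A\Gp\otimes B\Gp$. Hence $X\in\mathscr F$.
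\end{proof}

\subsection{Infinitely generated Gorenstein projective modules}

We now allow arbitrary modules. The class $\Gamma\GP$ consists of the cycles
of the exact complexes $\cpx P$ of projective modules for which
$\Hom_\Gamma(\cpx P,Q)$ is exact for every projective $Q$. The notation
$\addfilt$ still refers to finite filtrations. We write $\AddFilt(\mathscr X)$
for the class of summands of modules having a well-ordered filtration,
continuous at limit ordinals, with factors in $\mathscr X$. The equality of
the first and third classes below is \cite[Theorem 5.7]{HLXZ}.

\begin{thm}
Under the hypotheses of Theorem \ref{thmB},
$$\Lambda\GP=\addfilt(A\GP\otimes B\GP)=\AddFilt(A\GP\otimes B\GP).$$
\end{thm}

\begin{proof}
For a finite dimensional algebra $\Gamma$, the free module
$\Gamma\otimes k^{(I)}$ is a summand of $\Gamma\otimes k^I\cong\Gamma^I$. So
\eqref{dual} holds for arbitrary modules, and total acyclicity is still
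detected by $\nu_\Gamma$. Every injective module $E$ is a summand of
$\Hom_k(\Gamma,E)\cong\D\Gamma\otimes E$, a direct sum of copies of
$\D\Gamma$. Also, $\Hom$ from a finitely generated module commutes with direct
sums. Hence the proof of Lemma \ref{halves}(1) remains valid, and so does
\eqref{ev} for simple $T$.

Finite generation plays no other role in Lemmas \ref{halves}, \ref{gor},
\ref{tor} and \ref{syz}, or in Theorem \ref{thmB}. In particular, the
filtration by the $(\rad B)^tZ$ is finite for every $Z$, because $\rad B$ is
nilpotent. These proofs therefore give the first equality.

Finally, Tor commutes with direct limits. By Lemma \ref{tor} and transfinite
induction, $\Lambda\GP$ is closed under continuous well-ordered filtrations
and summands. So the third class is contained in the first, and it clearly
contains the second.
\end{proof}

\end{document}
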